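\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fr}{fr}

\title{Nowhere o-minimal sets in d-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth function on $[0,1]$ that generates a d-minimal expansion of the real field, although no arc of its graph is definable in any o-minimal expansion of the real field. This answers a question of Farris and Hieronymi. We also show that every d-minimal structure in a finite language can be recovered from each open piece of a single function that again generates a d-minimal structure. The proofs rest on a theorem of the complement for d-minimality.
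\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\R$ is an expansion of the real field $\Rbar=(\RR,<,+,\cdot)$, and definability allows parameters. Following Miller \cite{Miller}, we call $\R$ \textbf{d-minimal} if each definable subset of the line can be split into an open set and a finite number of discrete sets. Miller also required this number to be bounded in definable families. Farris and Hieronymi \cite{FH} recently proved that such bounds always exist.\\

D-minimality is meant to retain as much of o-minimal geometry as infinite discrete sets permit. The standard examples are the expansions of $\Rbar$ by the powers of two \cite{vdD}, by a logarithmic spiral \cite{Miller}, by fast sequences \cite{FM-fast} and by iteration sequences \cite{MTyne}. Each is a reduct of a structure obtained from an o-minimal one by adding a sparse countable set and relations on it. This suggests that a set definable in a d-minimal structure is a countable union of o-minimal pieces, and that only the way these pieces accumulate is new.\\

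The general theory points the same way. Definable sets are countable unions of cells \cite{Miller,Tham}. By the approximation theorem of \cite{FH}, every definable set $A$ is the union of a countable definable chain of sets $A_d$, each having the dimension of $A$ and finitely many connected components. Results of this kind for particular structures go back to Tychonievich \cite{Tych}. Farris and Hieronymi ask whether the sets $A_d$ can always be taken to be definable in o-minimal structures. We show that they cannot, even when $A$ is a compact smooth curve in the plane.

\begin{thm}\label{thm:curve}
There is a $C^\infty$ function $f:[0,1]\to\RR$ such that
\begin{enumerate}
\item $(\Rbar,f)$ is d-minimal, and
\item no infinite subset of the graph of $f$ is definable in an o-minimal expansion of $\Rbar$.
\end{enumerate}
\end{thm}

Such a function cannot be analytic, nor lie in a quasianalytic Denjoy--Carleman class, by Rolin, Speissegger and Wilkie \cite{RSW}. One might hope to repair the question by replacing o-minimality with some weaker condition. Our second theorem rules this out: small generic pieces of d-minimal sets are as complicated as arbitrary d-minimal sets.

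\begin{thm}[Universality theorem]\label{thm:universal}
Let $\R$ be a d-minimal structure in a finite language, and let $r\in\NN$. Then there are $e\geq 1$ and a $C^r$ function $f:[0,1]^e\to\RR$ such that
\begin{enumerate}
\item $(\R,f)$ is d-minimal, and
\item for every open box $U\subseteq[0,1]^e$, the structure $(\Rbar,f|_U)$ defines every set definable in $\R$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:pieces}
Let $P$ be a property of expansions of $\Rbar$ that passes to reducts, in the sense of definability. Suppose that every set definable in a d-minimal structure is a countable union of sets, each definable in some structure with property $P$. Then every d-minimal structure in a finite language has property $P$.
\end{cor}

For instance, some d-minimal structures in a finite language define a copy of $(\NN,+,\cdot)$; see Fact \ref{fact:sequence}(2). So the sets $A_d$ cannot even be required to be definable in structures that do not interpret arithmetic, let alone in NIP structures.\\

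It is easy to write down functions satisfying (2) in either theorem. The difficulty is to prove d-minimality when there is no o-minimal structure to start from. For this we prove a criterion in the tradition of the theorems of the complement of Gabrielov \cite{Gab} and Wilkie \cite{Wilkie}. Its hypotheses concern only sets that are built without complements.\\

A \textbf{positive system} is a sequence $\E=(\E_n)_{n\in\NN}$, where $\E_n$ is a collection of subsets of $\RR^n$, that contains all semialgebraic sets and is closed under finite unions, finite intersections, cartesian products and coordinate projections. A member of $\E$ is \textbf{thin} if it is closed and has empty interior. As in \cite{FH}, a \textbf{sequence set} is the range of a strictly decreasing sequence that starts at $1$ and tends to $0$.

\begin{thm}[Theorem of the complement]\label{thm:complement}
Let $\E$ be a positive system such that
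\begin{enumerate}
\item[(E1)] $\E_1$ contains a sequence set,
\item[(E2)] every thin subset of $\RR$ is a finite union of discrete sets,
\item[(E3)] for all $n\geq 1$, $m\geq 0$ and $X\in\E_{n+m}$ there is a thin $W\subseteq\RR^n$ such that the projection $X\setminus(W\times\RR^m)\to\RR^n$ is an open map.
\end{enumerate}
Then the expansion of $\Rbar$ by all closed members of $\E$ is d-minimal. Moreover, the boundary of each of its definable sets is contained in a thin set.
\end{thm}

We prove Theorem \ref{thm:complement} in Section \ref{sec:thin}. In Section \ref{sec:towers} we apply it to \textbf{towers}: sequences of ever smoother functions $g_0,g_1,\dots$ in which $g_k$ is definable from $g_{k+1}$ over a fixed d-minimal structure. Each step of a tower may introduce a new oscillation or singularity at a prescribed place, and these places may be dense. Nevertheless, Sard's theorem yields (E3) for suitably generic towers. Section \ref{sec:main} contains the proofs of Theorems \ref{thm:curve} and \ref{thm:universal}. In Section \ref{sec:earlier} we compare the method with earlier work on generic functions, in particular that of Grigoriev \cite{Grig}.

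\section{Preliminaries}

\subsection{Topology}
Set $I:=[0,1]$. A \textbf{box} is a product of nonempty bounded open intervals. We write $\cl(X)$ for the closure of $X$ and $\fr(X)$ for $\cl(X)\setminus X$. For $X\subseteq\RR^{n+m}$ and $t\in\RR^n$, set $X_t:=\{y:(t,y)\in X\}$.\\

Submanifolds are embedded, without boundary and of the same dimension everywhere, but they need not be connected. In particular, they are locally closed. We write $\dim$ for Hausdorff dimension. On a finite union of $C^1$-submanifolds, this is the largest of their dimensions, and also the largest $d$ such that some coordinate projection to $\RR^d$ has interior. We use Sard's theorem in the following form: if $p\geq 1$ and $p>d-l$, then the critical values of a $C^p$ map from a $d$-dimensional manifold to $\RR^l$ form a null set.

\begin{fact}\label{fact:KU}
Let $X\subseteq\RR^{n+m}$ be closed with empty interior. Then the set of $t\in\RR^n$ for which $X_t$ has interior is meager.
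\end{fact}
\begin{proof}
For each rational box $B$, the set $\{t:B\subseteq X_t\}$ is closed and has empty interior.
\end{proof}

Let $X'$ be the set of non-isolated points of $X$, and let $X^{(i)}$ be the $i$-th iterate of this operation.

\begin{lem}\label{lem:CB}
\begin{enumerate}
\item A set $X\subseteq\RR^n$ is a union of $q$ discrete sets if and only if $X^{(q)}=\emptyset$.
\item If $K\subseteq I^n\times\RR$ is closed and a finite union of discrete sets, then its projection to $\RR$ is a finite union of discrete sets.
\end{enumerate}
\end{lem}
\begin{proof}
The sets $X^{(i)}\setminus X^{(i+1)}$ are discrete, which gives one direction of (1). For the other we use induction on $q$, the case $q=0$ being trivial. Let $X$ be the union of discrete sets $X_1,\dots,X_q$, and let $x\in X$, say $x\in X_q$. Pick an open $O$ with $O\cap X_q=\{x\}$. The set $(X\cap O)\setminus\{x\}$ is open in $X$ and is a union of $q-1$ discrete sets, so it misses $X^{(q-1)}$. Hence $x\notin X^{(q)}$.

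For (2), let $\pi$ be the projection. Since $I^n$ is compact, $\pi(C)'\subseteq\pi(C')$ for every closed $C\subseteq I^n\times\RR$. Thus $\pi(K)^{(i)}\subseteq\pi(K^{(i)})$ for all $i$, and (1) applies.
\end{proof}

\subsection{D-minimality}
The next fact was proved under Miller's definition of d-minimality. By the main theorem of \cite{FH}, it holds under ours.

\begin{fact}\label{fact:dmin}
Let $\R$ be d-minimal, let $S\subseteq\RR^n$ be definable, and let $p\geq 1$.
\begin{enumerate}
\item $S$ is a finite disjoint union of definable $C^p$-submanifolds \textup{(\cite{Miller}, with a correction in \cite{Tham}; see also \cite{For})}.
\item $\dim\cl(S)=\dim S$ \textup{(\cite[Main Lemma]{Miller})}.
\item If $S$ is closed, then it is the zero set of a definable $C^p$ function $\RR^n\to\RR$ \textup{(\cite{MT})}.
\end{enumerate}
\end{fact}

By (1), every definable set is a boolean combination of closed definable sets, and so it is Borel. For $L\subseteq\RR$, we say \textbf{$L$-definable} for definable with parameters from $L$.

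\begin{lem}\label{lem:parameters}
If $S$ is $L$-definable, then the submanifolds in Fact \ref{fact:dmin}(1) can be chosen $L$-definable.
\end{lem}
\begin{proof}
A nonempty definable subset of $\RR$ has interior or, by Lemma \ref{lem:CB}(1), an isolated point. So it contains a rational number, or a point that is isolated by a rational interval. By the Tarski--Vaught test, the definable closure of $L$ is an elementary substructure of $\R$. Finally, that given formulas define a partition of $S$ into $C^p$-submanifolds is a first-order condition on their parameters.
\end{proof}

\begin{fact}\label{fact:sequence}
\begin{enumerate}
\item If $\R$ is d-minimal but not o-minimal, then $\R$ defines a sequence set \textup{(\cite[Section 2]{FH})}.
\item If $\R$ is o-minimal and has a countable language, then there is a sequence set $D$ such that the expansion of $\R$ by all subsets of all $D^n$ is d-minimal \textup{(\cite{FM-fast}; take reciprocals of a fast sequence)}.
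\item If $\R$ is o-minimal, then so is $(\R,\exp)$ \textup{(\cite{Speiss})}.
\end{enumerate}
\end{fact}

\subsection{Interpolation}
Fix $e\geq 1$. Let $P_N$ be the space of real polynomials in $e$ variables that have degree less than $N$ in each variable. We identify $P_N$ with $\RR^{N^e}$.\\

Let $n,\mu\geq 1$, let $k\geq e\mu n$, and let $g\in C^k(\RR^e)$. For $x\in\RR^n$, let $J_\mu g(x)\in P_{\mu n}$ be the tensor product Hermite interpolant of $g$ with \textbf{nodes} $x_1,\dots,x_n$, each taken $\mu$ times. It is the unique $p\in P_{\mu n}$ such that
\begin{equation}\label{eq:hermite}
\partial^\alpha(g-p)(z)=0
\end{equation}
whenever each $z_i$ is a root of $\prod_{j=1}^n(T-x_j)^\mu$ of multiplicity greater than $\alpha_i$. The nodes are allowed to coincide.

\begin{lem}\label{lem:J}
Let $a,b,g\in C^k(\RR^e)$, where $k\geq e\mu n$.
\begin{enumerate}
\item The map $J_\mu g:\RR^n\to P_{\mu n}$ is $C^{k-e\mu n}$, and $g\mapsto J_\mu g$ is linear and continuous from $C^k$ to $C^{k-e\mu n}$. If $p\in P_{\mu n}$, then $J_\mu p(x)=p$ for all $x$.
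\item If $g$ is $L$-definable, then so is $J_\mu g$.
\item $J_\mu(a+bg)(x)$ is a $\emptyset$-definable function of $x$, $J_\mu a(x)$, $J_\mu b(x)$ and $J_\mu g(x)$.
\item If $\mu'\leq\mu$ and $x'$ is a subtuple of $x$, then $J_{\mu'}g(x')$ is a $\emptyset$-definable function of $x$ and $J_\mu g(x)$.
\item If $k\geq 2e\mu n$, then the derivative $DJ_\mu g(x)$ is a $\emptyset$-definable function of $x$ and $J_{2\mu}g(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi_1,\dots,\xi_{\mu n}$ list each $x_j$ exactly $\mu$ times. Newton's formula reads
\[
J_\mu g(x)(z)=\sum_{\nu\in\{1,\dots,\mu n\}^e}\delta_\nu(g,x)\prod_{i=1}^e\prod_{h<\nu_i}(z_i-\xi_h),
\]
where $\delta_\nu(g,x)$ is obtained from $g$ by taking, for each $i$, the divided difference at $\xi_1,\dots,\xi_{\nu_i}$ in the $i$-th variable. By the Hermite--Genocchi formula, $\delta_\nu(g,x)$ is an integral over a product of simplices of a derivative of $g$ of order less than $e\mu n$, evaluated at points depending linearly on $x$. This gives (1). Statement (2) is clear from \eqref{eq:hermite}.

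In (3) we may replace $a,b,g$ by their interpolants at $x$, by the Leibniz rule. In (4) we may replace $g$ by $J_\mu g(x)$. So both statements follow from the fact that interpolation of polynomials of bounded degree is $\emptyset$-definable in $\Rbar$.

For (5), fix $x$, and set $p:=J_{2\mu}g(x)$. The derivative of a divided difference with respect to one of its nodes is the divided difference with that node repeated. Hence $\delta_\nu(g-p,\cdot)$ and its first partial derivatives at $x$ are linear combinations of divided differences of $g-p$ that use each $x_j$ at most $\mu+1$ times in each variable. These all vanish. Therefore $DJ_\mu g(x)=DJ_\mu p(x)$.
\end{proof}

\section{Thin sets and leaves}\label{sec:thin}

In this section we prove Theorem \ref{thm:complement}. Fix a positive system $\E$ satisfying (E1)--(E3), and a sequence set $D\in\E_1$. Note that $\E$ is closed under taking fibers, and under images and preimages by semialgebraic maps. A finite union of thin sets is thin. By (E3) with $m=0$, every member of $\E$ with empty interior is contained in a thin set.\\

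For $n\geq 1$, let $\Z_n$ be the collection of thin sets $Z$ such that
\[
\RR^n\times\{0,1\}\subseteq Z\subseteq\RR^n\times I.
\]
A \textbf{gap} of $Z_t$ is a bounded connected component of $\RR\setminus Z_t$. A \textbf{leaf} of $Z$ over a box $V\subseteq\RR^n$ is a continuous function $V\to I$ whose graph is contained in $Z$.

\subsection{Constructing leaves}
We need leaves that are defined over all of $V$, and so we must prevent gaps from closing up. The next lemma does this by forbidding a sequence of lengths.

\begin{lem}\label{lem:levels}
Let $Z\in\Z_n$. Then there are $c>0$ and a thin $W\subseteq\RR^n$ such that for all $t\notin W$, no difference of two points of $Z_t$ lies in $cD$.
\end{lem}
\begin{proof}
The set $\Delta:=\{(t,y-y'):y,y'\in Z_t\}$ is closed and belongs to $\E$. By Fact \ref{fact:KU}, the fiber $Z_t$ is thin for a dense set of $t$. For these $t$ it is countable by (E2), and so is $\Delta_t$. Thus $\Delta$ has empty interior.

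By Fact \ref{fact:KU} again, the set of $v\in\RR$ for which $\Delta^v:=\{t:(t,v)\in\Delta\}$ has interior is meager. As $D$ is countable, there is $c>0$ such that $cD$ avoids this set. Then $\bigcup_{d\in D}\Delta^{cd}$ is meager and belongs to $\E$. Let $W$ be a thin set containing it.
\end{proof}

\begin{lem}\label{lem:leaves}
Let $Z\in\Z_n$. Then there is a thin $W\subseteq\RR^n$ such that for every box $V$ disjoint from $W$ and every $t_0\in V$:
\begin{enumerate}
\item $Z_{t_0}$ has empty interior,
\item for every gap $(a,b)$ of $Z_{t_0}$ there are leaves $\alpha,\beta$ over $V$ such that $\alpha(t_0)=a$, $\beta(t_0)=b$, and $(\alpha(t),\beta(t))$ is a gap of $Z_t$ for all $t\in V$,
\item every $y_0\in Z_{t_0}$ is the value at $t_0$ of a leaf over $V$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $c$ and $W$ from Lemma \ref{lem:levels}. By (E3), we can enlarge $W$ so that the projection of $Z$ to $\RR^n$ is open over the complement of $W$. Statement (1) holds because $cD$ contains arbitrarily small numbers.

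For $\ep\in cD$, let $G_\ep$ be the set of $(t,a,b)\in V\times I^2$ such that $(a,b)$ is a gap of $Z_t$ of length greater than $\ep$. We claim that $G_\ep$ is closed in $V\times I^2$. Let $(t,a,b)\in V\times I^2$ be a limit of points of $G_\ep$. Then $a,b\in Z_t$ and $b-a\geq\ep$, so $b-a>\ep$ by the choice of $W$. If $Z_t$ met $(a,b)$, then by openness all nearby fibers would meet a fixed compact subinterval of $(a,b)$, which is impossible. The claim follows.

Next, $G_\ep\to V$ is a local homeomorphism. Let $(t_1,a,b)\in G_\ep$ and $a<v<b$. For $t$ near $t_1$ we have $v\notin Z_t$. Let $\alpha(t)<v<\beta(t)$ be the endpoints of the gap containing $v$. The functions $\alpha$ and $-\beta$ are upper semicontinuous because $Z$ is closed, and lower semicontinuous because its projection is open. Near $(t_1,a,b)$, the set $G_\ep$ is the graph of $(\alpha,\beta)$.

Thus $G_\ep\to V$ is a proper local homeomorphism, hence a finite covering, possibly empty. It is trivial because $V$ is a box. If $\ep'<\ep$, then each sheet of $G_\ep$ is a sheet of $G_{\ep'}$. Collecting all sheets, we get a family of pairs of leaves $(\alpha_i,\beta_i)$ such that for every $t\in V$ the intervals $(\alpha_i(t),\beta_i(t))$ list the gaps of $Z_t$ without repetition. This proves (2). As $V$ is connected, the order of these intervals does not depend on $t$.

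For (3) we may assume that $0<y_0<1$. Set
\[
s^-:=\sup\{\beta_i:\beta_i(t_0)\leq y_0\},\qquad s^+:=\inf\{\alpha_i:\alpha_i(t_0)\geq y_0\}.
\]
Both families are nonempty by (1), and every index $i$ occurs in exactly one of them. Hence $s^-\leq s^+$, and the interval $(s^-(t),s^+(t))$ meets no gap of $Z_t$. By (1), applied at $t$, this interval is empty. So $s^-=s^+$, and this function is both lower and upper semicontinuous. Its graph lies in the closed set $Z$, and its value at $t_0$ is $y_0$.
\end{proof}

\subsection{Steady sets}
We now introduce a property that holds for closed members of $\E$ and survives both complements and projections.

\begin{defn}
A set $A\subseteq I^m$ is \textbf{steady} if for every $n\geq 1$ and every $Z\in\Z_n$ there is a thin $W\subseteq\RR^n$ with the following property: whenever $V$ is a box disjoint from $W$ and $s_1,\dots,s_m$ are leaves of $Z$ over $V$, the image of $(s_1,\dots,s_m)$ is contained in $A$ or disjoint from $A$.
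\end{defn}

We say that $W$ \textbf{works for} $A$ and $Z$. The steady subsets of $I^m$ clearly form a boolean algebra.

\begin{lem}\label{lem:closedsteady}
Every closed $A\subseteq I^m$ in $\E$ is steady.
\end{lem}
\begin{proof}
Let $Z\in\Z_n$. The set
\[
X:=\{(t,y)\in\RR^n\times A: y_1,\dots,y_m\in Z_t\}
\]
is closed and belongs to $\E$. Take a thin $W$ that satisfies both Lemma \ref{lem:leaves} for $Z$ and (E3) for $X$. Let $V$ be a box disjoint from $W$, let $s=(s_1,\dots,s_m)$ be a tuple of leaves over $V$, and let $t_0,t_1\in V$ with $s(t_0)\in A$. We show that $s(t_1)\in A$.

Let $\delta>0$. Every point outside $Z_{t_1}$ is the value at $t_1$ of a continuous function $V\to\RR$ whose graph misses $Z$. Indeed, for a point in a gap take a fixed convex combination of the leaves from Lemma \ref{lem:leaves}(2), and for a point outside $I$ take a constant. Since $Z_{t_1}$ has empty interior, we can choose such functions $\lambda_i^-,\lambda_i^+$ with
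\[
s_i(t_1)-\delta<\lambda_i^-(t_1)<s_i(t_1)<\lambda_i^+(t_1)<s_i(t_1)+\delta.
\]
As $V$ is connected, $\lambda_i^-<s_i<\lambda_i^+$ on all of $V$.

Let $T$ be the set of $t\in V$ such that $X_t$ meets $\prod_i(\lambda_i^-(t),\lambda_i^+(t))$. By (E3), $T$ is open. Replacing the open intervals by closed ones does not change $T$, because their endpoints lie outside $Z_t$. So $T$ is also closed in $V$. Since $t_0\in T$, we get $t_1\in T$. Thus some point of $A$ is within $\delta$ of $s(t_1)$ in each coordinate. As $A$ is closed and $\delta$ was arbitrary, $s(t_1)\in A$.
\end{proof}

\begin{lem}\label{lem:projsteady}
If $A\subseteq I^{m+1}$ is steady, then so is its projection $B\subseteq I^m$ onto the first $m$ coordinates.
\end{lem}
\begin{proof}
Let $Z\in\Z_n$, and set
\[
\widetilde Z:=\{(t,y,z)\in\RR^n\times\RR\times I:(t,z)\in Z\text{ or }z=y\}\in\Z_{n+1}.
\]
Let $\widetilde W\subseteq\RR^{n+1}$ work for $A$ and $\widetilde Z$, and set
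\[
Z^*:=Z\cup\big(\widetilde W\cap(\RR^n\times I)\big)\in\Z_n.
\]
Let $W$ be a thin set that works for $A$ and $Z^*$ and satisfies Lemma \ref{lem:leaves} for $Z^*$. We show that $W$ works for $B$ and $Z$.

Let $V$ be a box disjoint from $W$, and let $s$ be an $m$-tuple of leaves of $Z$ over $V$. Suppose that $(s(t_0),y_0)\in A$ for some $t_0\in V$ and $y_0\in I$.

First assume that $y_0\in Z^*_{t_0}$. Then there is a leaf $s_{m+1}$ of $Z^*$ over $V$ with $s_{m+1}(t_0)=y_0$. By the choice of $W$, we have $(s(t),s_{m+1}(t))\in A$ for all $t\in V$.

Now assume that $y_0$ lies in a gap of $Z^*_{t_0}$. Let $\alpha,\beta$ be the corresponding leaves, and set
\[
O:=\{(t,y):t\in V,\ \alpha(t)<y<\beta(t)\}.
\]
This set is open, connected and disjoint from $\widetilde W$. Over every box contained in $O$, the functions $(t,y)\mapsto s_i(t)$ and $(t,y)\mapsto y$ are leaves of $\widetilde Z$. So the truth value of $(s(t),y)\in A$ is locally constant on $O$. It is true at $(t_0,y_0)$, hence on all of $O$.

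In both cases $s(V)\subseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complement}]
Let $\tau:\RR\to(0,1)$ be a semialgebraic homeomorphism, and apply it to tuples coordinatewise. Set $H:=I^m\setminus(0,1)^m$. If $A\in\E_m$ is closed, then $H$ and $\tau(A)\cup H$ are closed members of $\E$. Hence $\tau(A)$ and $(0,1)^m$ are steady by Lemma \ref{lem:closedsteady}. By Lemma \ref{lem:projsteady} and induction on formulas, $\tau(A)$ is steady for every $A\subseteq\RR^m$ that is definable from closed members of $\E$.

Given such an $A$, let $W$ work for $\tau(A)$ and
\[
\{(t,z)\in\RR^m\times I:z\in\{0,1,t_1,\dots,t_m\}\}\in\Z_m.
\]
The coordinate functions are leaves over every box in $(0,1)^m$. So every box in $(0,1)^m\setminus W$ is contained in $\tau(A)$ or disjoint from it. Thus the boundary of $A$ is contained in the thin set $\tau^{-1}(W)$. For $m=1$, d-minimality follows from (E2).
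\end{proof}

\section{Towers}\label{sec:towers}

In this section $\R$ is d-minimal and defines a sequence set, and $e\geq 1$ is fixed. Set
\[
\kappa(n,m,\mu):=2e\mu n+n+m+1.
\]

\begin{defn}\label{defn:tower}
A \textbf{tower} consists of sets $L_0\subseteq L_1\subseteq\dots\subseteq\RR$ and functions $g_k\in C^k(\RR^e)$, for $k\in\NN$, such that
\[
g_k=a_k+b_kg_{k+1}
\]
for some $L_{k+1}$-definable functions $a_k,b_k\in C^k(\RR^e)$.

The tower is \textbf{transversal} if the following holds for all $n,\mu\geq 1$, $m\geq 0$ and $k\geq\kappa(n,m,\mu)$. For every $L_k$-definable $C^{n+m+1}$-submanifold $M$ of $\RR^n\times\RR^m\times P_{\mu n}$, zero is a regular value of the map
\begin{equation}\label{eq:transversal}
M\to P_{\mu n},\qquad(x,y,u)\mapsto u-J_\mu g_k(x).
\end{equation}
\end{defn}

The map \eqref{eq:transversal} is $C^{n+m+1}$ by Lemma \ref{lem:J}(1). It is essential that $\kappa$ does not depend on $M$. This lets us absorb $a_k$ and $b_k$ into $M$, however complicated they are.

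\begin{thm}\label{thm:tower}
For every transversal tower, $(\R,g_0|_{I^e})$ is d-minimal.
\end{thm}

We fix a transversal tower until this theorem is proved.

\subsection{Basic sets}
Let $k\geq e\mu n$ and $S\subseteq I^n\times\RR^m\times P_{\mu n}$. Set
\[
[S]_k:=\{(x,y)\in I^n\times\RR^m:(x,y,J_\mu g_k(x))\in S\}.
\]
A set of this form with $S$ an $L_k$-definable set is \textbf{basic}.

\begin{lem}\label{lem:raise}
\begin{enumerate}
\item Every basic set can be written as $[S]_k$, with $S$ an $L_k$-definable set, for every sufficiently large $\mu$ and every $k$ that is sufficiently large with respect to $\mu$.
\item The basic subsets of $I^n\times\RR^m$ form a boolean algebra. Basic sets remain basic when we permute the coordinates of $x$ or of $y$, add dummy coordinates to $x$ or to $y$, or project away coordinates of $y$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:J}(2,3), $J_\mu g_k(x)$ is an $L_{k+1}$-definable function of $x$ and $J_\mu g_{k+1}(x)$. So we can increase $k$. Once $k$ is large enough, Lemma \ref{lem:J}(4) lets us increase $\mu$ or add nodes. Hence any two basic sets can be written with the same $\mu$ and $k$. The remaining operations can be performed on $S$.
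\end{proof}

A \textbf{basic manifold} is a set $N=[M]_k$, where $k\geq\kappa(n,m,\mu)$ and $M$ is an $L_k$-definable $C^{n+m+1}$-submanifold. The zero set of \eqref{eq:transversal} is a submanifold of the graph of $(x,y)\mapsto J_\mu g_k(x)$, and it projects onto $N$. So if $N$ is nonempty, it is a $C^{n+m+1}$-submanifold of $\RR^{n+m}$ with
\begin{equation}\label{eq:dim}
\dim N=\dim M-\dim P_{\mu n}.
\end{equation}
Its tangent space at $(x,y)$ consists of the vectors $(\xi,\eta)$ such that $(\xi,\eta,DJ_\mu g_k(x)\xi)$ is tangent to $M$ at $(x,y,J_\mu g_k(x))$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Let $N$ be a basic manifold and let $\rho$ be a coordinate projection. Then the set of points at which $\rho|_N$ has a given rank is basic.
\item Every basic set is a finite disjoint union of basic manifolds, on each of which every coordinate projection has constant rank.
\item Every basic set is contained in a closed basic set of the same dimension.
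\end{enumerate}
\end{lem}
\begin{proof}
By the description of the tangent space and Lemma \ref{lem:J}(4,5), the rank of $\rho|_N$ at $(x,y)$ is an $L_k$-definable function of $(x,y,J_{2\mu}g_k(x))$. This gives (1).

By Lemmas \ref{lem:raise}(1) and \ref{lem:parameters}, every basic set is a finite disjoint union of basic manifolds. To obtain constant ranks, we use induction on the dimension. Let $N$ be a basic manifold. By (1), we can partition $N$ into finitely many basic sets on which the rank of $\rho|_N$ is constant for every $\rho$. Partition these sets into basic manifolds. Those of dimension $\dim N$ are open in $N$, so they have the required property. The induction hypothesis applies to the others. This proves (2).

For (3), write a nonempty basic set as $X=[S]_k$ with $k\geq\kappa(n,m,\mu)$. Partition $S$ into $L_k$-definable $C^{n+m+1}$-submanifolds $M$, and remove from $S$ those with $[M]_k=\emptyset$. Now $\dim S=\dim X+\dim P_{\mu n}$ by \eqref{eq:dim}. The basic set $[\cl(S)]_k$ is closed and contains $X$. Since $\dim\cl(S)=\dim S$, applying \eqref{eq:dim} to a partition of $\cl(S)$ shows that it has dimension $\dim X$.
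\end{proof}

For $X\subseteq I^n\times\RR^m$, let $\pi(X)$ be its projection to $\RR^m$. This projection is closed if $X$ is closed. Let $\F_m$ be the collection of all $\pi(X)$, where $n\geq 1$ and $X\subseteq I^n\times\RR^m$ is basic. By Lemma \ref{lem:raise}, $\F=(\F_m)_{m\in\NN}$ is closed under finite unions, finite intersections, products, permutations of coordinates and coordinate projections. It contains every $\emptyset$-definable set.

\begin{lem}[Fiber cutting]\label{lem:cutting}
Let $Y\in\F_m$ have empty interior. Then there is a closed basic set $K$ such that $Y\subseteq\pi(K)$ and $\dim K<m$.
\end{lem}
\begin{proof}
We may assume that $Y=\pi([M]_k)$ for a basic manifold $[M]_k$. Let $\delta$ be the minimum of $1$ and the distance to the closed set $\fr(M)$, with $\delta=1$ if $\fr(M)$ is empty. This function is continuous, $L_k$-definable and positive on $M$. Consider the basic set
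\[
X:=\{(x,y,w):(x,y)\in[M]_k,\ w=\delta(x,y,J_\mu g_k(x))\}.
\]
Partition $X$ as in Lemma \ref{lem:basic}(2), and let $X_0$ be the union of the pieces of dimension less than $m$. We show that for every $y\in Y$ some point of $X_0$ lies over $y$.

For each $\ep>0$, the points of $X$ over $y$ with $w\geq\ep$ form a compact set. So there is a point $z$ of $X$ over $y$ at which $(w,x_1,\dots,x_n)$ is lexicographically maximal. Let $N$ be the piece containing $z$, and let $\rho:N\to\RR^m$ be the projection to the $y$-coordinates. As $\rho$ has constant rank, the connected component $C$ of $z$ in $\rho^{-1}(y)$ is a manifold with tangent spaces $\ker d\rho$. Therefore each of the maps
\[
w,\quad(w,x_1),\quad\dots,\quad(w,x_1,\dots,x_n)
\]
has constant rank on $C$.

Since $w|_C$ has a maximum at $z$, its rank is zero, and $w$ is constant on $C$. Then $x_1|_C$ has a maximum at $z$, so $(w,x_1)$ is constant on $C$ as well. Continuing in this way, we find that $C$ is a point. Hence $\rho$ is an immersion. Its image lies in $Y$ and so has empty interior. Thus $\dim N<m$, and $z\in X_0$.

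Projecting away $w$ from $X_0$ gives a basic set $X_1$ with $\pi(X_1)=Y$ and $\dim X_1<m$. Now apply Lemma \ref{lem:basic}(3).
\end{proof}

\subsection{Parameters}
Transversality is only assumed over the sets $L_k$, whereas d-minimality concerns arbitrary real parameters. We say that $c\in\RR^l$ is \textbf{free} if it lies in no member of $\F_l$ with empty interior. The empty tuple is free. For $X\subseteq I^n\times\RR^l\times\RR^m$, we write $X_c$ for $\{(x,y):(x,c,y)\in X\}$.

\begin{lem}\label{lem:sard}
Let $N\subseteq I^n\times\RR^l\times\RR^m$ be a basic manifold.
\begin{enumerate}
\item The set of critical values of the projection $N\to\RR^l$ belongs to $\F_l$ and is null.
\item If $c\in\RR^l$ is free, then $N_c$ is empty or a $C^1$-submanifold of dimension $\dim N-l$.
\end{enumerate}
\end{lem}
\begin{proof}
The manifold $N$ is $C^{n+l+m+1}$ and has dimension at most $n+l+m$. So (1) follows from Lemma \ref{lem:basic}(1) and Sard's theorem. By (1), every free tuple is a regular value.
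\end{proof}

Set
\[
\E_m:=\{Y_c:l\in\NN,\ Y\in\F_{l+m},\ c\in\RR^l\}.
\]
Then $\E$ is a positive system that contains every set definable in $\R$.

\begin{lem}\label{lem:free}
Every member of $\E$ has the form $Y_c$ with $Y$ in $\F$ and $c$ free.
\end{lem}
\begin{proof}
Write the set as $Y_c$ with the length $l$ of $c$ minimal, and suppose that $c$ is not free. Let $j$ be least such that $(c_1,\dots,c_j)$ is not free. Then $c':=(c_1,\dots,c_{j-1})$ is free. By Lemmas \ref{lem:cutting} and \ref{lem:basic}(2), there is a basic manifold $N\subseteq I^n\times\RR^j$ with $\dim N\leq j-1$ that contains a point $(x_0,c',c_j)$. By Lemma \ref{lem:sard}(2), $N_{c'}$ is discrete. Choose a rational box $B$ with $B\cap N_{c'}=\{(x_0,c_j)\}$. Then
\[
Q:=\{(t',t_j)\in\RR^{j-1}\times\RR:\exists x\ \big((x,t',t_j)\in N\wedge(x,t_j)\in B\big)\}
\]
belongs to $\F_j$, and $Q_{c'}=\{c_j\}$. Project away the coordinate $t_j$ from
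\[
\{(t,y)\in Y:(t_1,\dots,t_j)\in Q\}.
\]
The result is a member of $\F$ whose fiber over $(c_1,\dots,c_{j-1},c_{j+1},\dots,c_l)$ is $Y_c$. This contradicts the minimality of $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
We apply Theorem \ref{thm:complement} to $\E$. Condition (E1) holds by our assumption on $\R$.

For (E3), let $m\geq 1$ and $X\in\E_{m+m'}$. By Lemma \ref{lem:free}, $X=Y_c$ for a free $c\in\RR^l$ and some $Y\in\F_{l+m+m'}$. Write $Y=\pi(N_1\cup\dots\cup N_q)$ with basic manifolds $N_i$. Let $\Sigma\subseteq\RR^{l+m}$ be the set of all critical values of the projections $N_i\to\RR^{l+m}$. By Lemmas \ref{lem:sard}(1) and \ref{lem:cutting}, there is a closed basic set $K$ with $\Sigma\subseteq\pi(K)$ and $\dim K<l+m$. By Lemmas \ref{lem:basic}(2) and \ref{lem:sard}(2), the closed set $K_c$ is a finite union of submanifolds of dimension less than $m$. Hence
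\[
W:=\pi(K)_c=\pi(K_c)
\]
is thin.

Let $(t,y)\in X$ with $t\notin W$. Choose $i$ and $x$ such that $(x,c,t,y)\in N_i$. Since $(c,t)\notin\Sigma$, the projection $N_i\to\RR^{l+m}$ has a continuous local section through this point. Restricting it to $\{c\}\times\RR^m$ and forgetting $x$, we get a continuous local section of $X\to\RR^m$ through $(t,y)$. This proves (E3).

For (E2), let $X\subseteq\RR$ be thin, and apply the above with $m=1$ and $m'=0$. Then $X\setminus W$ is open, so $X\subseteq W$. The closed set $K_c$ is a finite union of discrete sets. By Lemma \ref{lem:CB}(2), so is $W$.

It follows that the closed members of $\E$ generate a d-minimal structure. This structure expands $\R$ by Fact \ref{fact:dmin}(1). It remains to see that the closed graph of $g_0|_{I^e}$ belongs to $\E$. Let $k=e^2$. There are $L_k$-definable functions $a,b$ with $g_0=a+bg_k$. For $x\in I^e$, the polynomial $J_1g_k(x)$ takes the value $g_k(x)$ at the point $x$. So the graph is the projection of the basic set
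\[
\{(x,z,w)\in I^e\times\RR^e\times\RR:z=x,\ w=a(z)+b(z)\cdot J_1g_k(x)(z)\}.\qedhere
\]
\end{proof}

\subsection{Constructing towers}
Transversal towers are obtained by adding an independent random polynomial at each step.

\begin{prop}\label{prop:existence}
Suppose that the language of $\R$ is countable. For each $k\in\NN$, let $h_k,b_k\in C^k(\RR^e)$ be definable. Then there are numbers $\ep_k>0$, polynomials $p_k$ and a transversal tower such that for all $k$
\[
g_k=p_k+\ep_kh_k+b_kg_{k+1}.
\]
\end{prop}
\begin{proof}
For $k\leq j$, set $b_{k,j}:=b_k\cdots b_{j-1}\in C^k(\RR^e)$, with $b_{k,k}=1$. Given $\ep_j>0$, let $\Omega_j$ be the cube of all $p\in P_j$ with coefficients in $[-\ep_j,\ep_j]$. Choose a rational $\ep_j$ so small that for all $k\leq j$ and $p\in\Omega_j$, the derivatives of order at most $k$ of $b_{k,j}\cdot(p+\ep_jh_j)$ are bounded by $2^{-j}$ on $[-j,j]^e$. Equip $\Omega:=\prod_j\Omega_j$ with the product of the uniform probability measures. For $\omega=(p_j)_{j\in\NN}\in\Omega$, set
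\[
g_k:=\sum_{j\geq k}b_{k,j}\cdot(p_j+\ep_jh_j).
\]
This series converges in $C^k(\RR^e)$, uniformly in $\omega$, and the required recursion holds. Let $L$ be a countable set over which all $h_j$ and $b_j$ are definable. Let $L_k$ consist of $L$ and the coefficients of $p_0,\dots,p_{k-1}$. This gives a tower for every $\omega$. We show that it is almost surely transversal.

Fix $n,m,\mu$ and $k\geq\kappa(n,m,\mu)$. Fix also a formula over $L$ that defines a set $M_\omega\subseteq\RR^n\times\RR^m\times P_{\mu n}$ from the coefficients of $p_0,\dots,p_{k-1}$. There are countably many such choices. Let $B$ be the set of $\omega$ for which $M_\omega$ is a $C^{n+m+1}$-submanifold and zero is a critical value of \eqref{eq:transversal}. It suffices to show that $B$ is null.

We have $\omega\in B$ if and only if for some $(x,y,u)$ the tuple
\[
\big(p_0,\dots,p_{k-1},x,y,u,J_\mu g_k(x),DJ_\mu g_k(x)\big)
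\]
lies in a certain definable, hence Borel, set. This tuple depends continuously on $(\omega,x,y,u)$. So $B$ is analytic, and therefore measurable.

Since $\mu n\leq k$, the space $P_{\mu n}$ is a coordinate subspace of $P_k$. Let $p$ be the component of $p_k$ in $P_{\mu n}$, and fix all other coordinates of $\omega$. Then $M_\omega$ is fixed, and $g_k=p+h$ for a fixed $h\in C^k(\RR^e)$. Thus $J_\mu g_k=p+J_\mu h$. If $\omega\in B$, then $p$ is a critical value of the $C^{n+m+1}$ map
\[
M_\omega\to P_{\mu n},\qquad(x,y,u)\mapsto u-J_\mu h(x).
\]
As $\dim M_\omega-\dim P_{\mu n}\leq n+m$, Sard's theorem shows that these $p$ form a null set. By Fubini's theorem, $B$ is null.
\end{proof}

\section{Main theorems}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:curve}}
By Fact \ref{fact:sequence}(2,3), there is a sequence set $D=\{d_0>d_1>\cdots\}$ such that $\R:=(\Rbar,\exp,D)$ is d-minimal. Let $\theta(x):=\exp(-1/x)$ for $x>0$ and $\theta(x):=0$ for $x\leq 0$. Set
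\[
\psi(x):=\theta(-x)+\theta(x-1)+\sum_{i\in\NN}\theta(x-d_{i+1})\,\theta(d_i-x).
\]
The $i$-th summand vanishes outside $(d_{i+1},d_i)$. So $\psi$ is definable in $\R$, and its zero set is $D\cup\{0\}$. On a compact interval not containing $0$ the sum is finite, and there $\psi$ is definable in $(\Rbar,\exp)$. Each derivative of $\theta$ is $O(x^2)$ on $[-1,1]$. By the Leibniz rule, each derivative of $\psi$ is $O(x^2)$ on $[-1,1]\setminus\{0\}$. Hence $\psi$ is $C^\infty$.\\

Let $(q_k)_{k\in\NN}$ list the rationals in $(0,1)$ without repetition. Apply Proposition \ref{prop:existence} with $e=1$, $h_k=0$ and $b_k(x)=\psi(x-q_k)$, and set $f:=g_0|_I$. By Theorem \ref{thm:tower}, $(\R,f)$ is d-minimal, and so is its reduct $(\Rbar,f)$. For every $k$ we have
\begin{equation}\label{eq:expansion}
g_0=F_k+b_0\cdots b_k\,g_{k+1},\qquad\text{where }F_k:=\sum_{j\leq k}b_0\cdots b_{j-1}\,p_j.
\end{equation}
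Since $g_{k+1}$ is $C^{k+1}$ and $k$ is arbitrary, $f$ is $C^\infty$.\\

Suppose that an infinite subset of the graph of $f$ is definable in an o-minimal expansion $\mathcal S$ of $\Rbar$. Its projection contains an open interval $U$, so $\mathcal S$ defines $f|_U$. By Fact \ref{fact:sequence}(3), we may assume that $\mathcal S$ defines $\exp$. Choose $k\geq 3$ with $q_k\in U$. Let $U'\subseteq U$ be a compact neighborhood of $q_k$ that is an interval and contains none of $q_0,\dots,q_{k-1}$. Then $F_k|_{U'}$ is definable in $(\Rbar,\exp)$. Hence
\[
C:=\{x\in U':f(x)=F_k(x)\}
\]
is definable in $\mathcal S$. By \eqref{eq:expansion}, $C$ is the zero set of $b_0\cdots b_k\,g_{k+1}$ in $U'$. It contains $(q_k+D)\cap U'$, so it is infinite.

We have $k+1\geq 4=\kappa(1,0,1)$. Transversality for $M=\RR\times\{0\}\subseteq\RR\times P_1$ says that zero is a regular value of $g_{k+1}$. So the zeros of $g_{k+1}$ are isolated, and $C$ is countable. An o-minimal structure defines no countably infinite subset of $\RR$, a contradiction.\qed

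\subsection{Proof of Theorem \ref{thm:universal}}
We prove a more precise statement. Theorem \ref{thm:universal} follows, because a structure in a finite language is generated by finitely many subsets of a single $\RR^m$.

\begin{thm}\label{thm:precise}
Let $\R$ be a d-minimal structure in a countable language, let $m\geq 1$ and $r\in\NN$, and let $\mathcal A$ be a nonempty countable collection of definable subsets of $\RR^m$. Then there is a $C^r$ function $f:I^{m+1}\to\RR$ such that $(\R,f)$ is d-minimal and, for every box $U\subseteq I^{m+1}$, the structure $(\Rbar,f|_U)$ defines every member of $\mathcal A$.
\end{thm}
\begin{proof}
By Fact \ref{fact:sequence}(1,2), we may assume that $\R$ defines a sequence set. By Fact \ref{fact:dmin}(1), we may assume that the members of $\mathcal A$ are closed.

For $k\geq r$, choose $A_k\in\mathcal A$, boxes $B_k\subseteq I^m$ and pairwise distinct numbers $q_k\in(0,1)$ with the following property. For every $A\in\mathcal A$ and every box $U\subseteq I^{m+1}$, there is $k$ with $A_k=A$ and $B_k\times\{q_k\}\subseteq U$. This is possible because only boxes $U$ with rational corners need to be considered.

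Let $\tau_k:\RR^m\to B_k$ be a semialgebraic homeomorphism. By Fact \ref{fact:dmin}(3), there is a definable $C^k$ function $\psi_k:\RR^m\to\RR$ with zero set $\cl(\tau_k(A_k))$. Its zeros in $B_k$ are exactly the points of $\tau_k(A_k)$. For $(x,s)\in\RR^m\times\RR$, set
\[
h_k(x,s):=\psi_k(x)\cdot\max\{0,s-q_k\}^{k+1}\quad\text{for }k\geq r,
\]
and set $h_k:=0$ for $k<r$. Each $h_k$ is definable and $C^k$.

Apply Proposition \ref{prop:existence} with $e=m+1$ and $b_k=1$, and set $f:=g_0|_{I^{m+1}}$. By Theorem \ref{thm:tower}, $(\R,f)$ is d-minimal. Since $g_0-g_r$ is a polynomial, $f$ is $C^r$.

Let $A\in\mathcal A$, let $U\subseteq I^{m+1}$ be a box, and choose $k$ with $A_k=A$ and $B_k\times\{q_k\}\subseteq U$. We have
\[
g_0=\sum_{j\leq k}p_j+\sum_{j<k}\ep_jh_j+\ep_kh_k+g_{k+1}.
\]
Fix $x\in B_k$, and view these terms as functions of $s$ near $q_k$. The first two sums are polynomials there, because $q_j\neq q_k$ for $r\leq j<k$. The last term is $C^{k+1}$. The term $\ep_kh_k$ is $C^{k+1}$ there if and only if $\psi_k(x)=0$. Therefore
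\[
\tau_k(A)=\{x\in B_k:s\mapsto f(x,s)\text{ is }C^{k+1}\text{ near }q_k\}.
\]
The right-hand side is definable in $(\Rbar,f|_U)$, and hence so is $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pieces}]
Let $\R$ be d-minimal in a finite language, and let $f$ be as in Theorem \ref{thm:universal}. Write the graph of $f$ as $\bigcup_{i\in\NN}X_i$, where each $X_i$ is definable in a structure with property $P$. By the Baire category theorem, the projection of some $X_i$ to $I^e$ is dense in a box $U$. Since $f$ is continuous, $\cl(X_i)\cap(U\times\RR)$ is the graph of $f|_U$. So $\R$ is a reduct of $(\Rbar,X_i)$, and it has property $P$.
\end{proof}

\section{Generic functions and towers}\label{sec:earlier}

Grigoriev \cite{Grig} proved that the expansion of $\Rbar$ by a generic restricted smooth function is o-minimal, and Le Gal \cite{LeGal} gave an explicit genericity condition with the same effect. Our basic sets are modeled on those of \cite{Grig}. In particular, the use of divided differences to obtain transversality along diagonals, and of strata on which all coordinate projections have constant rank, comes from there. Grigoriev concludes with Whitney stratifications and Thom's isotopy lemma. That step is not available here, since sets definable in d-minimal structures need not admit Whitney stratifications \cite{For}. Theorem \ref{thm:complement} takes its place.\\

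The idea that singularities of growing order can escape every single formula underlies the o-minimal structure without smooth cell decomposition of Le Gal and Rolin \cite{LGR}; see Gu\'enet \cite{Guenet} for a general framework. Those constructions use quasianalytic algebras and produce o-minimal structures. A tower is instead built over an arbitrary d-minimal structure, and each of its steps may carry a set that is not o-minimal. Note also that the function in Theorem \ref{thm:curve} is not itself generic, as Grigoriev's theorem shows. The function $g_k$ is only required to be generic up to an order that grows with $k$.\\

Fiber cutting is a standard part of theorems of the complement; see \cite{Gab,vdDS}. Unlike those results, Theorem \ref{thm:complement} does not assert that the complement of a member of $\E$ is again in $\E$. It only confines the boundary of each definable set to a thin member of $\E$. The leaves of Section \ref{sec:thin} are related to the special submanifolds of \cite{Miller,Tham} and to the comparison of fibers over a cell in \cite[Section 5]{FH}. There the structure is assumed to be d-minimal, or the leaves are given, whereas Lemma \ref{lem:leaves} has to produce them from $\E$ alone. A different criterion for d-minimality, for expansions of a topological theory by unary functions, is due to Gehret, Kaplan and Pynn-Coates \cite{GKP}.\\

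We do not know whether the function in Theorem \ref{thm:universal} can always be taken $C^\infty$, or whether the structure in Theorem \ref{thm:curve} can be taken NIP.

\end{document}
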